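\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tg}{\mathfrak{t}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\U}{{\rm U}}
\newcommand{\B}{{\rm B}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\id}{{\rm id}}
\newcommand{\ot}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
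\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{\Large\bf Classification of the twisted Yangians which admit\\
an evaluation homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all symmetric pairs $(\g,\kk)$, with $\g$ simple, whose twisted
Yangian has a homomorphism onto $\U(\kk)$ fixing $\kk$. They are the
pairs $(\g,\g)$ with $\g$ classical, and the four series
$(\sll_N,\so_N)$, $(\sll_{2n},\spa_{2n})$, $(\sll_{n+1},\gl_n)$ and
$(\so_{n+1},\so_n)$. For every other pair we prove more: the highest
weights of the finite-dimensional irreducible $\kk$-modules which extend
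to the twisted Yangian lie in a hypersurface. This is the counterpart
for symmetric pairs of Drinfeld's theorem that a Yangian has an
evaluation homomorphism only in type~$A$.
\end{abstract}

\section{Introduction}\label{sec:int}

A theorem of Drinfeld~\cite{d:ha} singles out type $A$ among the
Yangians. For a complex simple Lie algebra $\g$, the inclusion
$\U(\g)\subset\Y(\g)$ has a left inverse
\begin{equation}\label{evy}
\Y(\g)\to\U(\g)
\end{equation}
if and only if $\g=\sll_N$. Through this {\it evaluation
homomorphism\/} every $\sll_N$-module becomes a module over the
Yangian, and much of the representation theory of $\Y(\sll_N)$ is built
on these modules; see~\cite{m:yc}.

Now let $\kk$ be the fixed point subalgebra of an involution $\theta$ of
$\g$, where we allow $\theta=\id$. The {\it twisted Yangian\/}
$\Y(\g,\kk)$ is a coideal subalgebra of $\Y(\g)$ containing $\U(\kk)$.
The first examples, for $(\sll_N,\so_N)$ and $(\sll_{2n},\spa_{2n})$, are
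due to Olshanski~\cite{o:ty}. The other classical pairs were treated by
Molev and Ragoucy~\cite{mr:rr} and by Guay and Regelskis~\cite{gr:ty}.
Generators for arbitrary pairs appeared in \cite{br:dj,dms:br,m:rk},
and Lu~\cite{l:ct} recently classified all coideal subalgebras with the
required classical limit. By an evaluation homomorphism for
$\Y(\g,\kk)$ we mean an algebra homomorphism
\begin{equation}\label{evb}
\Y(\g,\kk)\to\U(\kk)
\end{equation}
which restricts to the identity on $\U(\kk)$.

Several such maps are known. Olshanski found them for his two series.
For $\kk=\g=\sll_N$ one can restrict \eqref{evy}. For $\kk=\g=\so_N$ or
$\spa_N$, Isaev, Molev and Ogievetsky~\cite{imo:nf} showed that the
Cayley transform
\begin{equation}\label{cayley}
\frac{u+F-N/4}{u-F+N/4}
\end{equation}
of the matrix $F$ of generators of $\g$ solves the reflection equation.
This gives an evaluation homomorphism for a reflection algebra which has
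$\Y(\g,\g)$ as a quotient. Guay, Regelskis and
Wendlandt~\cite{grw:r1,grw:r2} constructed evaluation homomorphisms for
pairs of small rank and used them to classify representations. As far as
we know, the problem of deciding for which pairs \eqref{evb} exists
has remained open.

We solve this problem in Theorem~\ref{thm:main}. An evaluation
homomorphism exists if and only if $(\g,\kk)$ is isomorphic to one of
the pairs
\begin{equation}\label{list}
\begin{gathered}
(\g,\g)\quad\text{with $\g$ of type $A$, $B$, $C$ or $D$},\\
(\sll_N,\so_N),\qquad(\sll_{2n},\spa_{2n}),\qquad
(\sll_{n+1},\gl_n),\qquad(\so_{n+1},\so_n).
\end{gathered}
\end{equation}
No compatibility of \eqref{evb} with filtrations is assumed. In fact,
for a pair outside \eqref{list}, an irreducible $\kk$-module with generic
highest weight carries no action of $\Y(\g,\kk)$ extending that of
$\kk$. In particular, it does not help to invert Casimir elements or to
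adjoin algebraic functions of them (Corollary~\ref{cor:field}).

The main new part is the necessity of \eqref{list}. We let the highest
weight tend to infinity in the lowest relation of the twisted Yangian.
In the limit, a certain nonlinear function of a root is forced to be
linear. For $\kk=\g$ this produces an embedding of the root lattice in
$\mathbb{Z}^r$ under which every root has $\ell^1$-norm at most two, and
only the classical root systems have such an embedding. The leading term
of the relation is calculated in Sec.~\ref{sec:ty}, and the limit is
analysed in Sec.~\ref{sec:cl}. In Sec.~\ref{sec:ev} we give one short
construction of the homomorphisms for the pairs \eqref{list}.

\section{Twisted Yangians}\label{sec:ty}

Let $\g$ be a complex simple Lie algebra with a nondegenerate invariant
form $(\ ,\,)$, and let $\g=\kk\oplus\p$ be the eigenspace decomposition
for an automorphism $\theta$ with $\theta^2=\id$. The Casimir tensor
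splits as $\Omega=\Omega_\kk+\Omega_\p$, and $C_\kk\in\U(\kk)$ denotes
the Casimir element corresponding to $\Omega_\kk$. We set
\[
(\m,m)=(\p,2)\quad\text{if}\quad\theta\ne\id,\qquad\qquad
(\m,m)=(\g,3)\quad\text{if}\quad\theta=\id.
\]
The twisted current algebra $\g[t]^\theta=\kk[t^2]\oplus t\,\p[t^2]$ is
generated by $\kk$ and $\m\,t^{m-1}$.

The Yangian $\Y=\Y(\g)$ is a Hopf algebra generated by primitive elements
$x\in\g$ and by elements $J(x)$ with
\[
\Delta J(x)=J(x)\ot1+1\ot J(x)+\tfrac12\,[x\ot1,\Omega];
\]
see \cite{d:ha}. Up to isomorphism it does not depend on the scale of
the form. Giving $x$ and $J(x)$ the {\it loop degrees\/} $0$ and $1$ we
get a filtration with $\gr\Y=\U(\g[t])$.

\begin{defin}\label{def:ty}
A {\it twisted Yangian\/} for $(\g,\kk)$ is a subalgebra
$\B=\Y(\g,\kk)$ of $\Y$ such that $\Delta(\B)\subset\B\ot\Y$ and
$\gr\B=\U(\g[t]^\theta)$.
\end{defin}

We rely on the two main theorems of \cite{l:ct}; cf.~\cite{br:dj}.
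First, any two twisted Yangians for the same pair are related by an
isomorphism which acts on $\kk$ by $x\mapsto x+\chi(x)$ for a character
$\chi$ of $\kk$. Hence none of our results depends on the choice of
$\B$. Second, one twisted Yangian is generated by $\kk$ and the
elements
\begin{align}
b(y)&=J(y)-\tfrac14\,[y,C_\kk]&&\text{if}\quad\theta\ne\id,\label{bgen}\\
b(y)&=c_\g^{-1}\sum_r\big[J(x_r),J([x^r,y])\big]
-\tfrac14\,[J(y),C_\g]&&\text{if}\quad\theta=\id,\label{ggen}
\end{align}
where $y\in\m$. Here $\{x_r\}$ and $\{x^r\}$ are dual bases of $\g$, and
$c_\g$ is the eigenvalue of $C_\g$ on $\g$. The elements \eqref{bgen}
satisfy
\begin{equation}\label{copb}
\Delta b(y)=b(y)\ot1+1\ot b(y)+[\Omega_\kk,1\ot y].
\end{equation}

The Yangian has a second Hopf algebra filtration, in which the standard
Poincar\'e--Birkhoff--Witt generator lifting $x\,t^r$ has degree $r+1$,
and the ordered monomials of degree at most $d$ form a basis of the
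$d$-th term. In particular, $x$ and $J(x)$ have degrees $1$ and $2$. The
words {\it degree\/} and {\it symbol\/} will refer to this filtration.
The associated graded algebra $\gr'\Y$ is commutative. By
\cite[Theorem~3.9]{kwwy:yq} it is isomorphic, as a graded Poisson--Hopf
algebra, to the algebra of regular functions on the group $\Gc$ of series
\[
g(u)=\exp\big(g_1u^{-1}+g_2u^{-2}+\cdots\big),\qquad g_k\in\g,\qquad
\deg g_k=k,
\]
with the bracket
\begin{equation}\label{skl}
\{g(u)\overset{\ot}{,}\,g(v)\}=\frac{[\,g(u)\ot g(v),\Omega\,]}{u-v}.
\end{equation}
We normalize the isomorphism so that $x\in\g$ has the symbol $(x,g_1)$.
By $\g$-equivariance, the symbol of the generator lifting $x\,t^r$ is then
a nonzero multiple of $(x,g_{r+1})$ plus a polynomial in
$g_1,\dots,g_r$, with the multiple depending only on $r$.

Consider the involution $\vartheta:g(u)\mapsto\theta(g(-u))$ of $\Gc$,
and let $\Hc$ be its fixed point subgroup. Setting
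$e^{2\si}=\vartheta(g)^{-1}g$ we obtain a unique factorization
\[
g=h\,e^{\si},\qquad h\in\Hc,\qquad
\si=\si_1u^{-1}+\si_2u^{-2}+\cdots,
\]
where $\si_k\in\kk$ for odd $k$ and $\si_k\in\p$ for even $k$. The next
proposition is a form of a result of Lu, Wang and
Weekes~\cite[Theorem~3.19]{lww:st}; see also \cite{l:ct}.

\begin{prop}\label{prop:symb}
The algebra $\gr'\B$ is the algebra of polynomials in
$\si_1,\si_2,\dots$.
\end{prop}

\begin{proof}
The elements \eqref{bgen} and \eqref{ggen} have degree at most $m$.
Taking iterated commutators, we can lift each element $x\,t^r$ of a
homogeneous basis of $\g[t]^\theta$ to an element of $\B$ of degree at
most $r+1$. A monomial of degree at most $r+1$ with two or more factors
has loop degree less than $r$. So the symbol of the lift is a nonzero
multiple of $(x,g_{r+1})$ plus a polynomial in $g_1,\dots,g_r$. These
symbols are algebraically independent, and the ordered monomials in the
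lifts span $\B$. Hence the symbols freely generate $\gr'\B$.

It follows that the differential at the identity of any $f\in\gr'\B$
vanishes on the Lie algebra of $\Hc$. By the coideal property, $\gr'\B$
is stable under right translations. Therefore $f(hg)=f(g)$ for all
$h\in\Hc$, so that $f$ is a polynomial in the $\si_k$. The two algebras
have the same Hilbert series, and so they coincide.
\end{proof}

Put $a_k=\ad\si_k$ and introduce the operator
\begin{equation}\label{gamma}
\Gamma=\tfrac13\,a_1^3\quad\text{if}\quad\theta\ne\id,\qquad\qquad
\Gamma=\tfrac13\,a_1a_3a_1-\tfrac1{45}\,a_1^5
\quad\text{if}\quad\theta=\id.
\end{equation}

\begin{prop}\label{prop:bra}
For $y,y'\in\m$ we have
\begin{equation}\label{bra}
\big\{(y,\si_m),(y',\si_m)\big\}=([y,y'],\si_{2m-1})-(\Gamma y,y').
\end{equation}
\end{prop}

\begin{proof}
Both sides lie in $\gr'\B$, so we may calculate at a point $g=e^\si$. Set
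\[
A(u)=\ad\si(u),\qquad
K(u)=A(u)\coth A(u)=1+\tfrac13A(u)^2-\tfrac1{45}A(u)^4+\cdots.
\]
Subscripts $\pm$ will indicate components in the eigenspaces of
$\vartheta$. Varying $g=he^\si$ at $h=1$ we get
$\delta g\,g^{-1}=\delta h+A^{-1}(e^A-1)\,\delta\si$. Since $A$
interchanges the two eigenspaces, this gives
\begin{equation}\label{dsi}
\delta\si=\frac{A}{\sinh A}\,(\delta g\,g^{-1})_-.
\end{equation}
By \eqref{skl}, the Poisson bivector at $g$, translated on the right to
the identity, is $(e^{A(u)}\ot e^{A(v)}-1)\,r$ with $r=\Omega/(u-v)$.
Here $r=r_{+-}+r_{-+}$, where
\[
r_{+-}=\frac{v\,\Omega_\kk+u\,\Omega_\p}{u^2-v^2},\qquad
r_{-+}=\frac{u\,\Omega_\kk+v\,\Omega_\p}{u^2-v^2}.
\]
Taking the $(-,-)$ component and applying \eqref{dsi} in both factors we
find
\[
\{\si(u)\overset{\ot}{,}\,\si(v)\}
=\big(A(u)\ot K(v)\big)\,r_{+-}+\big(K(u)\ot A(v)\big)\,r_{-+}.
\]
Thus $\{(y,\si(u)),(y',\si(v))\}=(My,y')/(u^2-v^2)$ with
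\[
M=A(v)\,(u\,\pi_\kk+v\,\pi_\p)\,K(u)-K(v)\,(v\,\pi_\kk+u\,\pi_\p)\,A(u),
\]
where $\pi_\kk$ and $\pi_\p$ are the projections onto $\kk$ and $\p$.
We need the part of $M$ of degree $2m-1$ in the $\si_k$. If
$\theta\ne\id$, its terms containing $a_2$ map $\p$ to $\kk$, and the
others act on $\p$ as
\[
(a_3-\Gamma)(v^{-2}-u^{-2}).
\]
If $\theta=\id$, this part equals
\[
a_5\,(uv^{-5}-u^{-5}v)-\Gamma\,(u^{-1}v^{-3}-u^{-3}v^{-1}).
\]
Divide by $u^2-v^2$ and take the coefficient of $u^{-m}v^{-m}$.
\end{proof}

\section{Evaluation homomorphisms}\label{sec:ev}

We now construct the homomorphisms for the pairs \eqref{list}. In the
proof below, part (ii) recovers Olshanski's homomorphism~\cite{o:ty}.
Part (iii) uses the formula \eqref{cayley} of
\cite[Theorem~3.3]{imo:nf}, and \eqref{step} is a matrix form of the
inductive step in \cite[Lemma~2.3]{imo:nf}. Operator solutions of the
reflection equation related to part (i) were studied by Frahm and
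Slavnov~\cite{fs:ns}.

\begin{thm}\label{thm:exist}
The twisted Yangian of each pair in \eqref{list} has an evaluation
homomorphism.
\end{thm}

\begin{proof}
For $\kk=\g=\sll_N$ restrict \eqref{evy}. In the other cases $\B$ will be
generated by $\kk$ and elements $b(y)$, $y\in\m$. We will specify a
linear map $\Phi:\m\to\U(\kk)$ and a faithful semisimple $\kk$-module
$W$. We then show that each irreducible component of each $W^{\ot k}$
extends to a $\B$-module in which $b(y)$ acts as $\Phi(y)$. This
suffices, because $\U(\kk)$ acts faithfully on $\bigoplus_kW^{\ot k}$,
so that every relation among the generators of $\B$ survives the
substitution $b(y)\mapsto\Phi(y)$.

We argue by induction on $k$, starting from the counit. Let $M$ be a
component which has already been extended, and let $M'$ be an irreducible
component of $M\ot W$. For any $a\in\CC$ the vector representation $V$ of
$\g$ is a $\Y$-module with $J(x)$ acting as $ax$ \cite{d:ha}. Hence
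$M\ot V$ is a $\B$-module. If $\theta\ne\id$, then by \eqref{copb} the
element $b(y)$ acts on it as
\begin{equation}\label{act}
\Phi(y)\ot1+a\,y+[Z,y],\qquad Z=\Omega_\kk+\tfrac14\,(1\ot C_\kk),
\end{equation}
where $y$ stands for $1\ot y$.

\medskip
(i)\ \ For $(\sll_{n+1},\gl_n)$ and $(\so_{n+1},\so_n)$ take $\Phi=0$.
As a $\kk$-module, $V=W\oplus\CC e$ with $\dim W=n$, and $\p$ maps $W$
into $\CC e$. The operator $Z$ is a combination of Casimir elements, so
it acts on $M'$ and on $M\ot e$ by scalars $z'$ and $z$. On $M'$ the
operator \eqref{act} equals $(a+z-z')\,y$, which vanishes for $a=z'-z$.

\medskip
(ii)\ \ For $\g=\sll_N$ and $\kk=\so_N$ or $\spa_N$ use the form
$(x,y)=\tr xy$. Here and in (iii), upper signs belong to $\so_N$ and
lower signs to $\spa_N$. Take $W=V$ and
\[
\Phi(y)=\sum_{r,s}\tr(y\,v_rv_s)\,v^rv^s,
\]
where $\{v_r\}$ and $\{v^r\}$ are dual bases of $\kk$. For $y\in\p$ and
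$v\in\kk$ the matrix $yv+vy$ lies in $\kk$. In $\End V$ we have
$\sum_rv^rv_r=(N\mp1)/2$ and $\sum_rv^ry\,v_r=\mp y/2$. It follows that
$\Phi(y)$ acts on $M\ot V$ as
\[
\Phi(y)\ot1+y\,\Omega_\kk+\Omega_\kk\,y+\tfrac14(N\mp2)\,y.
\]
This differs from \eqref{act} by
$y\,\big(2\,\Omega_\kk+\frac14(N\mp2)-a\big)$. Since $\Omega_\kk$ is
scalar on $M'$, the difference vanishes on $M'$ for a suitable $a$.

\medskip
(iii)\ \ For $\kk=\g=\so_N$ or $\spa_N$ take $W=\CC^N$ and use the
$R$-matrix presentation of $\Y$ \cite{amr:rp,d:ha,grw:eb}. Let $P$ be the
permutation operator on $\CC^N\ot\CC^N$ and let $Q$ be its partial
transpose with respect to the form preserved by $\g$. Then $QP=\pm Q$ and
$Q^2=NQ$. Set
\[
R(u)=1-\frac Pu+\frac Q{u-\kappa},\qquad\kappa=N/2\mp1.
\]
The Yangian is generated by the coefficients of a matrix series
$T(u)=1+Fu^{-1}+\cdots$ with the matrix coproduct. The entries of $F$
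span $\g$, and the coefficient of $u^{-r}$ has the image $F\,t^{r-1}$ in
$\gr\Y$. For any $c\in\CC$ there is a representation on $\CC^N$ in which
$T(u)$ acts as a scalar series times $R(u+c)$, and $F$ acts as $Q-P$.

The coefficients of $S(u)=T(-u)^{-1}T(u)$ generate a twisted Yangian
$\B$ in the sense of Definition~\ref{def:ty}. This is proved in
\cite[Sec.~3]{gr:ty}, up to a shift of $u$ and the automorphism
$T(u)\mapsto T(-u)^{-1}$. For $y\in\g$ let $b(y)$ now denote the
coefficient of $u^{-3}$ in $\tr\big(y\log S(u)\big)$. The images of these
elements in $\gr\Y$ fill $\g\,t^2$, so together with $\g$ they generate
$\B$. Put $X=F-N/4$. We prove by induction that each component extends
to a $\B$-module on which $S(u)$ acts as a scalar series times
$(u+X)/(u-X)$. Since $\tr y=0$, the element $b(y)$ then acts as
$\Phi(y)=\frac23\tr(yX^3)$, whatever the scalar series may be.

Give the label $0$ to the matrix space of $S(u)$, and the label $1$ to
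the factor $W$ of $M\ot W$. Let $X_0$ and $X_1$ be the corresponding
copies of $X$ with entries acting on $M$. On $M\ot W$ the matrix $X$
becomes $\widehat X=X_0+Q-P$. The operator $F_1$ is proportional to
$\Omega$, so $X_1$ acts on $M'$ by a scalar, which we take for $c$. From
$F_0P=PF_1$ and $Q(F_0+F_1)=0$ we get
\[
(u+X_0)\,P=P\,(u+X_1),\qquad Q\,(u-\widehat X)=Q\,(u+X_1-\kappa).
\]
Therefore, on the $\widehat X$-invariant subspace $\CC^N\ot M'$,
\[
(u+X_0)\,R(u+c)\,(u-\widehat X)
=(u+X_0)(u-\widehat X)-P\,(u-\widehat X)+(u+X_0)\,Q.
\]
The coefficient of $u$ on the right is $X_0-\widehat X-P+Q=0$. So both
sides are even in $u$, which means that on this subspace
\begin{equation}\label{step}
R(-u+c)^{-1}\ \frac{u+X_0}{u-X_0}\ R(u+c)
=\frac{u+\widehat X}{u-\widehat X}.
\end{equation}
Up to a scalar series, the left hand side is the action of $S(u)$ on
$M\ot W$. Hence $M'$ is a $\B$-submodule of the required form.
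\end{proof}

\begin{remark}
The scalar series in (iii) cannot be omitted. The assignment of
\eqref{cayley} itself to $S(u)$ does not define a homomorphism of the
twisted Yangian \cite[Remark~3.8]{imo:nf}.
\end{remark}

\section{Classification}\label{sec:cl}

Fix a Cartan subalgebra $\tg$ of $\kk$ and a system of positive roots of
$\kk$, and identify $\tg^*$ with $\tg$. Write $L(\la)$ for the
finite-dimensional irreducible $\kk$-module with highest weight $\la$.
We say that $L(\la)$ {\it extends\/} if the action of $\U(\kk)$ on it is
the restriction of an action of $\B$.

\begin{thm}\label{thm:main}
The following conditions on the pair $(\g,\kk)$ are equivalent.
\begin{itemize}
\item[\rm(a)] The twisted Yangian has an evaluation homomorphism.
\item[\rm(b)] Every module $L(\la)$ extends.
\item[\rm(c)] The weights $\la$ for which $L(\la)$ extends are Zariski
dense in $\tg^*$.
\item[\rm(d)] The pair is isomorphic to one of those in \eqref{list}.
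\end{itemize}
\end{thm}

\begin{proof}
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are clear, and
(d)$\Rightarrow$(a) is Theorem~\ref{thm:exist}. We assume (c) for the
rest of the proof, including the lemmas, and derive (d).

The centralizer of $\tg$ in $\g$ is a Cartan subalgebra
$\h=\tg\oplus\ag$ with $\ag\subset\p$ \cite[Ch.~X]{h:dg}. In particular,
no root of $(\g,\h)$ vanishes on $\tg$. For a root $\al$ and $\xi\in\h$
write $\xi_\al=\al(\xi)$. Let $\Psi$ be the set of roots whose root
spaces have nonzero orthogonal projection to $\m$. It consists of all
roots if $\theta=\id$, and it always contains the roots which do not
vanish on $\ag$. Call a function on $\Psi$ {\it linear\/} if it has the
form $\al\mapsto\al(\ell)$ with $\ell\in\tg$.

\begin{lem}\label{lem:lim}
For every $\xi$ in some nonempty Zariski open subset of $\tg$, all
$\xi_\al$ are nonzero and there is $\eta\in\h\cap\m$ for which one of the
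following holds:
\begin{itemize}
\item[\rm(I)] $\eta\notin\CC\xi$, and the function $\eta_\al^2/\xi_\al$
is linear;
\item[\rm(II)] the function $\eta_\al^2/\xi_\al+\frac13\,\xi_\al^3$ is
linear;
\item[\rm(III)] $\theta=\id$, and the function
$\eta_\al^2/\xi_\al+\frac13\,\xi_\al^2\,\eta_\al-\frac1{45}\,\xi_\al^5$
is linear.
\end{itemize}
\end{lem}

\begin{proof}
The terms of the degree filtration of $\B$ are finite-dimensional
semisimple $\kk$-modules. By Proposition~\ref{prop:symb} we can
therefore choose a $\kk$-equivariant map $s:\m\to\B$ such that $s(y)$
has the symbol $(y,\si_m)$. For $\al\in\Psi$ let $y_\al$ be the
projection of a root vector to $\m$. Pick $y'_\al\in\m$ of the opposite
$\tg$-weight with $(y_\al,y'_\al)=1$. Then $[y_\al,y'_\al]$ is the element
of $\tg$ corresponding to $\al|_\tg$.

Take any linear relation $\sum_{\al\in\Psi}n_\al\,\al|_\tg=0$. The terms
with $\si_{2m-1}$ cancel in the corresponding sum of the brackets
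\eqref{bra}. The only generators of $\gr'\B$ of lower degree are the
coordinates of $\si_1$ and $\si_m$. So in $\B$ we have an identity
\begin{equation}\label{rel}
\sum_\al n_\al\,[s(y_\al),s(y'_\al)]+\sum_kE_k\,s(w_k)+E=0.
\end{equation}
Here $\{w_k\}$ is a basis of $\m$, the elements $E_k$ and $E$ of
$\U(\kk)$ have degrees at most $m-1$ and $2m-1$, respectively, and the
image of $\sum_kE_k\,s(w_k)+E$ in degree $2m-1$ of $\gr'\B$ is
$\sum_\al n_\al(\Gamma y_\al,y'_\al)$.

By Kostant's theorem~\cite{k:lg}, the equivariant maps $\m\to\U(\kk)$
form a free module over the center of $\U(\kk)$, with a basis
$\Phi_1,\dots,\Phi_l$ of the following kind. The element $\Phi_i(y)$ is
the symmetrization of the polynomial $(y,\phi_i)$, where
$\phi_i:\kk\to\m$ is an equivariant homogeneous polynomial map of degree
$d_i$. For regular $\xi\in\tg$ the vectors $\phi_i(\xi)$ form a basis of
the zero weight space $\h\cap\m$, which may be zero. If $\theta=\id$ we
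can take $\Phi_1(y)=y$.

Suppose that $L(\la)$ extends. The map $\U(\kk)\to\End L(\la)$ is a
surjection of semisimple $\kk$-modules. Hence there are $z_i\in\CC$ such
that $s(y)$ acts as $\sum_iz_i\Phi_i(y)$ for all $y$. Substitute this in
\eqref{rel} and take the diagonal matrix entry at the highest vector. For
an element of $\U(\kk)$ of degree $d$ this entry is a polynomial in $\la$
of degree at most $d$, and its component of degree $d$ is the restriction
of the symbol to $\tg$. We obtain an equation
\begin{equation}\label{eqs}
\sum_{i,j}p_{ij}(\la)\,z_iz_j+\sum_ip_i(\la)\,z_i+p(\la)=0,
\end{equation}
whose coefficients are fixed polynomials of degrees at most
$d_i+d_j-1$, $d_i+m-1$ and $2m-1$, respectively. If $\theta=\id$, then
\begin{equation}\label{van}
p_{1j}=p_{j1}=0\qquad\text{for all }j,
\end{equation}
because $[y,\Phi_j(y')]=[\Phi_j(y),y']=\Phi_j([y,y'])$ and
$\sum_\al n_\al[y_\al,y'_\al]=0$.

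Let $(n_\al)$ run over a basis of the space of linear relations. The set
of all $\la\in\tg$ for which the resulting system \eqref{eqs} has a
solution is constructible. By (c) it contains the complement of a
hypersurface. Hence, for $\xi$ in a nonempty Zariski open set on which
no root vanishes, the system has a solution at $\la=\nu\xi$ for all large
integers $\nu$. Write this solution as $z_i=\nu^{m-d_i}\zeta_i$ and divide
\eqref{eqs} by $\nu^{2m-1}$. We get quadratic equations for $\zeta$
whose coefficients converge as $\nu\to\infty$.

To find the limit equations, put $\phi=\sum_i\zeta_i\phi_i$ and
$\eta=\phi(\xi)$. We have $\phi(\tg)\subset\h$ and
$d\phi_\xi([x,\xi])=[x,\eta]$ for $x\in\kk$. So the gradients of
$(y_\al,\phi)$ and $(y'_\al,\phi)$ at $\xi$ are $[\eta,y_\al]/\xi_\al$
and $-[\eta,y'_\al]/\xi_\al$. As
$(\ad\eta)^2y_\al=\eta_\al^2\,y_\al$, the Lie--Poisson bracket of these
two functions at $\xi$ equals $\eta_\al^2/\xi_\al$. The limit equations
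are thus
\begin{equation}\label{limeq}
\sum_\al n_\al\Big(\frac{\eta_\al^2}{\xi_\al}
+(\Gamma y_\al,y'_\al)\Big)=0,
\end{equation}
with $\Gamma$ evaluated at $\si_1=\xi$ and $\si_m=\eta$.

If the solutions $\zeta$ have a bounded subsequence, then a limit point
satisfies \eqref{limeq}. By \eqref{gamma} this gives (II) for
$\theta\ne\id$ and (III) for $\theta=\id$. Suppose instead that
$\zeta\to\infty$. If $\theta\ne\id$, divide the equations by
$\rho^2$, where $\rho=\max_i|\zeta_i|$. A limit point of $\zeta/\rho$
gives a nonzero $\eta\in\ag$ satisfying (I).

If $\theta=\id$, divide by $\rho^2$ with
$\rho=\max\{|\zeta_1|^{1/2},|\zeta_2|,\dots,|\zeta_l|\}$. Along a
subsequence, $\zeta_1/\rho^2$ tends to a number $c$, and
$\rho^{-1}\sum_{i\geqslant2}\zeta_i\phi_i(\xi)$ tends to a vector $\eta$.
Moreover, $c\ne0$ or $\eta\notin\CC\xi$. By \eqref{van} the variable
$\zeta_1$ does not occur in the quadratic terms, so in the limit the
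function $\eta_\al^2/\xi_\al+\frac c3\,\xi_\al^3$ is linear. This is (I)
if $c=0$. Otherwise it becomes (II) after $\eta$ is rescaled.
\end{proof}

A {\it triangle\/} will mean three roots in $\Psi$ with
$\al+\be+\ga=0$. Put $\tau_\al=\eta_\al/\xi_\al$. The values of $\xi$
and of $\eta$ on a triangle add up to zero, so there is a number $D$ with
\begin{equation}\label{defd}
\tau_\al-\tau_\be=\xi_\ga D,\qquad\tau_\be-\tau_\ga=\xi_\al D,\qquad
\tau_\ga-\tau_\al=\xi_\be D.
\end{equation}
Set $\Pi=\xi_\al\xi_\be\xi_\ga$. Eliminating $\tau_\al$ and $\tau_\be$
by \eqref{defd}, we find the following sums over the triangle:
\[
\sum\frac{\eta_\al^2}{\xi_\al}=-\Pi D^2,\qquad
\sum\xi_\al^3=3\,\Pi,\qquad
\sum\xi_\al^2\eta_\al=\Pi\sum\tau_\al,\qquad
\sum\xi_\al^5=\tfrac52\,\Pi\sum\xi_\al^2.
\]
A linear function has sum zero on a triangle. Hence in the cases (I),
(II) and (III) we have, respectively,
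\begin{equation}\label{tri}
D=0,\qquad\quad D^2=1,\qquad\quad
\sum\tau_\al=3D^2+\tfrac16\sum\xi_\al^2.
\end{equation}

\begin{lem}\label{lem:id}
If $\theta=\id$, then $\g$ is of type $A$, $B$, $C$ or $D$.
\end{lem}

\begin{proof}
Choose $\xi$ in Lemma~\ref{lem:lim} so that its values on the simple
roots are linearly independent over $\mathbb{Q}$. In case (I),
\eqref{tri} shows that $\tau$ takes equal values on adjacent simple
roots. Then $\eta\in\CC\xi$, so this case does not occur. In each of the
other two cases we define an odd map $\delta$ from the roots to a free
abelian group, with sum zero on every triangle.

In case (II) take the group with basis $[x]$, $x\in\CC$, and set
\[
\delta(\al)=\Big[\frac{\tau_\al+\xi_\al}2\Big]
-\Big[\frac{\tau_\al-\xi_\al}2\Big].
\]
For a triangle with $D=\pm1$, \eqref{defd} gives
$\tau_\al\pm\xi_\al=\tau_\be\mp\xi_\be$ and its cyclic permutations. So
the six terms of $\delta(\al)+\delta(\be)+\delta(\ga)$ cancel in pairs.

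In case (III) impose the relations $[-x]=-[x]$ and $[0]=0$. The group
is still free, with one basis element for each pair $\pm x\ne0$. Since
$\xi_\al\ne0$, the equations
\[
x+x'=\xi_\al,\qquad x^3+x'^{\,3}=3\,\eta_\al
\]
determine an unordered pair $x,x'$. Set $\delta(\al)=[x]+[x']$. Given a
triangle, define $x_1,x_2,x_3$ by
\[
\xi_\al=x_1-x_2,\qquad\xi_\be=x_2-x_3,\qquad\xi_\ga=x_3-x_1,\qquad
x_1+x_2+x_3=-3D.
\]
Relations \eqref{defd} and \eqref{tri} determine
$\tau_\al,\tau_\be,\tau_\ga$ uniquely in terms of $\xi$ and $D$. They are
satisfied by $\tau_\al=\frac13(x_1^2+x_1x_2+x_2^2)$ and its cyclic
permutations. Therefore $3\,\eta_\al=x_1^3-x_2^3$ and
$\delta(\al)=[x_1]-[x_2]$. The same holds cyclically for $\be$ and $\ga$,
and the sum is again zero.

Each positive root which is not simple is the sum of a positive root and
a simple root. So in both cases $\delta$ extends to a homomorphism on the
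root lattice. It is injective, because its composition with
$[x]\mapsto x$ is $\al\mapsto\xi_\al$. Let $r=\rank\g$. We can project
onto $r$ of the coordinates and keep the map injective. Then every root
goes to one of the vectors
\[
\pm e_i,\qquad\pm2e_i,\qquad\pm e_i\pm e_j
\]
of $\mathbb{Z}^r$. These lie on $r^2$ lines, and distinct positive roots
go to distinct lines. The systems $G_2$, $F_4$, $E_7$ and $E_8$ have $6$,
$24$, $63$ and $120$ positive roots, which is more than $r^2$. The system
$E_6$ has exactly $36$, so its roots would occupy all the lines,
including those of $e_1$, $e_2$ and $e_1\pm e_2$. But a plane contains at
most three positive roots of $E_6$.
\end{proof}

From now on $\theta\ne\id$. Let $\Psi_0$ be the set of roots in $\Psi$
which vanish on $\ag$, regarded as a subset of $\tg^*$.

\begin{lem}\label{lem:count}
If $\Psi_0$ spans $\tg^*$, then $|\Psi_0|=2\dim\tg$.
\end{lem}

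\begin{proof}
In case (I) the linear function $\eta_\al^2/\xi_\al$ vanishes on
$\Psi_0$, hence on $\Psi$. This forces $\eta=0$, which is excluded. So
(II) holds for all $\xi$ in the open set of Lemma~\ref{lem:lim}. Write
$\Psi_0=\{\pm\be_1,\dots,\pm\be_k\}$ and embed $\tg$ in $\CC^k$ by
$\xi\mapsto(\xi_{\be_1},\dots,\xi_{\be_k})$. By (II) and continuity, the
image is closed under coordinatewise cubes. By polarization it is closed
under triple products, and so under all odd powers. The coordinates of a
generic vector of the image have distinct nonzero squares, so its odd
powers span $\CC^k$. Thus $k=\dim\tg$.
\end{proof}

We finish the proof of the theorem by going through Cartan's list of
involutions \cite[Ch.~X]{h:dg}. Suppose first that $\theta$ is inner.
Then $\ag=0$ and $\Psi_0$ is the set of weights of $\p$. It spans
$\tg^*$, because $\kk$ acts faithfully on $\p$. Lemma~\ref{lem:count}
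gives $\dim\p=2\rank\g$. For the classical pairs this condition reads as
follows.
\[
\begin{array}{l|c|c|l}
(\g,\kk)&\dim\p&2\rank\g&\text{equality}\\ \hline
(\sll_{p+q},\mathfrak{s}(\gl_p\oplus\gl_q))&2pq&2(p+q-1)&\min(p,q)=1\\
(\so_{p+q},\so_p\oplus\so_q),\ pq\text{ even}&pq&
2\lfloor(p+q)/2\rfloor&\min(p,q)=1\\
(\spa_{2p+2q},\spa_{2p}\oplus\spa_{2q})&4pq&2(p+q)&p=q=1\\
(\spa_{2n},\gl_n)&n(n+1)&2n&n=1\\
(\so_{2n},\gl_n)&n(n-1)&2n&n=3
\end{array}
\]
The value $p=q=2$ is omitted in the second row because $\so_4$ is not
simple. The last three rows give $(\so_5,\so_4)$, $(\sll_2,\gl_1)$ and
$(\sll_4,\gl_3)$. So all these pairs occur in \eqref{list}. For $G_2$,
$F_4$, $E_6$, $E_7$ and $E_8$ the least values of $\dim\p$ for an inner
involution are $8$, $16$, $32$, $54$ and $112$, and each exceeds
$2\rank\g$.

The outer pairs which are not displayed in \eqref{list} are
\[
(\so_{2p+2q+2},\so_{2p+1}\oplus\so_{2q+1})\quad\text{with }
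p,q\geqslant1,\qquad(E_6,\spa_8),\qquad(E_6,F_4).
\]
A root which does not vanish on $\ag$ is moved by $\theta$, and so it
restricts to a root of $\kk$. Hence $\Psi_0$ contains every nonzero
weight of $\p$ which is not a root of $\kk$. For the first pair
$\p=\CC^{2p+1}\ot\CC^{2q+1}$ has $4pq$ such weights
$\pm\ve_i\pm\ve'_j$, and they span $\tg^*$. By Lemma~\ref{lem:count} we
get $4pq\leqslant2(p+q)$. Thus $p=q=1$, and the pair is isomorphic to
$(\sll_4,\so_4)$. For $(E_6,\spa_8)$ the module $\p$ is the fundamental
module of dimension $42$. It has the $16$ weights
$\pm\ve_1\pm\ve_2\pm\ve_3\pm\ve_4$, whereas $2\dim\tg=8$. This
contradicts Lemma~\ref{lem:count}.

It remains to exclude $(E_6,F_4)$. Here $\dim\ag=2$, and the centralizer
of $\ag$ is $\so_8\oplus\ag$. The nonzero weights of $\ag$ in $\g$ are
$\pm\mu_1,\pm\mu_2,\pm\mu_3$ with $\mu_1+\mu_2+\mu_3=0$. The weight
spaces for $\mu_1,\mu_2,\mu_3$ are the vector module and the two
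half-spin modules of $\so_8$. Four weights of the first half-spin module
have the form $\frac12(-\ve_1\pm\ve_2\pm\ve_3\pm\ve_4)$. Let
$\omega_1,\omega_2,\omega_3$ be three of them. Each $-\ve_1-\omega_j$ is
a weight of the second half-spin module, so we have three triangles
\[
\ve_1+\mu_1,\qquad\omega_j+\mu_2,\qquad-\ve_1-\omega_j+\mu_3,
\qquad\qquad j=1,2,3.
\]
The numbers $x=\ve_1(\xi)$ and $x_j=\omega_j(\xi)$ are independent
coordinates on $\tg$. By \eqref{defd},
\[
\mu_2(\eta)\,x-\mu_1(\eta)\,x_j=D_j\,x\,x_j\,(x+x_j),\qquad j=1,2,3.
\]
In case (I) all $D_j$ vanish, which gives $\eta=0$ as soon as
$x_1\ne x_2$. In case (II) we have $D_j=\pm1$, and the matrix with the
three rows
\[
\big(\,1,\ \ x_j,\ \ D_j\,x_j\,(x+x_j)\,\big)
\]
is singular. For each choice of the signs its determinant is a nonzero
polynomial in $\xi$, since the coefficient of $x_1^2$ is
$\pm(x_2-x_3)$. So neither case is possible for generic $\xi$, contrary
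to Lemma~\ref{lem:lim}. This proves (d).
\end{proof}

\begin{cor}\label{cor:field}
Let $\mathbb{K}$ be a field containing the center ${\rm Z}$ of $\U(\kk)$.
A homomorphism $\Y(\g,\kk)\to\U(\kk)\ot_{\rm Z}\mathbb{K}$ fixing $\kk$
exists only for the pairs in \eqref{list}.
\end{cor}

\begin{proof}
The twisted Yangian is finitely generated and $\U(\kk)$ is free over
${\rm Z}$. So the image lies in a subalgebra $\U(\kk)\ot_{\rm Z}{\rm A}$,
where ${\rm A}\subset\mathbb{K}$ is finitely generated over ${\rm Z}$.
By Chevalley's theorem, all characters in a dense open subset of the
spectrum of ${\rm Z}$ extend to ${\rm A}$. Every $L(\la)$ with such a
central character extends to the twisted Yangian. Hence condition (c) of
Theorem~\ref{thm:main} holds.
\end{proof}

\begin{remark}
The divisors $\delta(\al)$ in Lemma~\ref{lem:id} play the role of the
endpoints of strings of roots of Drinfeld polynomials. Their matching on
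triangles is analogous to the conditions of Chari and Pressley for
minimal affinizations~\cite{cp:ma}.
\end{remark}

\begin{remark}
For pairs outside \eqref{list} special modules may still extend. Examples
are the trivial module and, for $\kk=\g$, the irreducible $\g$-modules
which extend to $\Y(\g)$ \cite{d:ha}. Theorem~\ref{thm:main} confines
the highest weights of all such modules to a hypersurface, but does not
list them.
\end{remark}

\begin{thebibliography}{99}

\bibitem{amr:rp}
D. Arnaudon, A. Molev and E. Ragoucy,
{\it On the $R$-matrix realization of Yangians and their
representations}, Ann. Henri Poincar\'e {\bf 7} (2006), 1269--1325.

\bibitem{br:dj}
S. Belliard and V. Regelskis,
{\it Drinfeld J presentation of twisted Yangians},
SIGMA {\bf 13} (2017), 011.

\bibitem{cp:ma}
V. Chari and A. Pressley,
{\it Minimal affinizations of representations of quantum groups: the
simply laced case}, J. Algebra {\bf 184} (1996), 1--30.

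\bibitem{dms:br}
G. W. Delius, N. J. MacKay and B. J. Short,
{\it Boundary remnant of Yangian symmetry and the structure of rational
reflection matrices}, Phys. Lett. B {\bf 522} (2001), 335--344.

\bibitem{d:ha}
V. G. Drinfeld,
{\it Hopf algebras and the quantum Yang--Baxter equation},
Soviet Math. Dokl. {\bf 32} (1985), 254--258.

\bibitem{fs:ns}
H. Frahm and N. A. Slavnov,
{\it New solutions to the reflection equation and the projecting method},
J. Phys. A {\bf 32} (1999), 1547--1555.

\bibitem{gr:ty}
N. Guay and V. Regelskis,
{\it Twisted Yangians for symmetric pairs of types B, C, D},
Math. Z. {\bf 284} (2016), 131--166.

\bibitem{grw:r1}
N. Guay, V. Regelskis and C. Wendlandt,
{\it Representations of twisted Yangians of types B, C, D: I},
Selecta Math. (N.S.) {\bf 23} (2017), 2071--2156.

\bibitem{grw:r2}
N. Guay, V. Regelskis and C. Wendlandt,
{\it Representations of twisted Yangians of types B, C, D: II},
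Transform. Groups {\bf 24} (2019), 1015--1066.

\bibitem{grw:eb}
N. Guay, V. Regelskis and C. Wendlandt,
{\it Equivalences between three presentations of orthogonal and
symplectic Yangians}, Lett. Math. Phys. {\bf 109} (2019), 327--379.

\bibitem{h:dg}
S. Helgason,
{\it Differential geometry, Lie groups, and symmetric spaces},
Academic Press, New York, 1978.

\bibitem{imo:nf}
A. P. Isaev, A. I. Molev and O. V. Ogievetsky,
{\it A new fusion procedure for the Brauer algebra and evaluation
homomorphisms}, Int. Math. Res. Not. (2012), 2571--2606.

\bibitem{kwwy:yq}
J. Kamnitzer, B. Webster, A. Weekes and O. Yacobi,
{\it Yangians and quantizations of slices in the affine Grassmannian},
Algebra Number Theory {\bf 8} (2014), 857--893.

\bibitem{k:lg}
B. Kostant,
{\it Lie group representations on polynomial rings},
Amer. J. Math. {\bf 85} (1963), 327--404.

\bibitem{l:ct}
K. Lu,
{\it Classification of twisted Yangians as coideal subalgebras of
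Yangians}, {\tt arXiv:2610.25003}.

\bibitem{lww:st}
K. Lu, W. Wang and A. Weekes,
{\it Shifted twisted Yangians and affine Grassmannian islices},
{\tt arXiv:2510.10652}.

\bibitem{m:rk}
N. J. MacKay,
{\it Rational $K$-matrices and representations of twisted Yangians},
J. Phys. A {\bf 35} (2002), 7865--7876.

\bibitem{m:yc}
A. Molev,
{\it Yangians and classical Lie algebras}, Math. Surveys Monogr. 143,
Amer. Math. Soc., Providence, RI, 2007.

\bibitem{mr:rr}
A. I. Molev and E. Ragoucy,
{\it Representations of reflection algebras},
Rev. Math. Phys. {\bf 14} (2002), 317--342.

\bibitem{o:ty}
G. Olshanski,
{\it Twisted Yangians and infinite-dimensional classical Lie algebras},
Lecture Notes in Math. {\bf 1510}, Springer, Berlin, 1992, pp.~103--120.

\end{thebibliography}
\end{document}
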